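\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\IE}{\mathcal{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{R\'{e}nyi exponent landscape of multipartite information\\ for interacting fermions in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the low-density behavior of the $m$-partite R\'{e}nyi information $I_m^{(\alpha)}$ in ground states of spinless lattice fermions with a finite-range repulsion of arbitrary strength. The results hold for all $m\ge2$, all $\alpha>0$, arbitrary finite regions and every dimension $d$. In terms of the density, $I_m^{(\alpha)}\sim\rho^{\beta}$, with $\beta=\min(\alpha,m)$ for non-integer $\alpha$ and for $\alpha=1$. For integer $\alpha=n\ge2$ we find $\beta=m$, except at the \emph{resonances} where $m$ is an odd multiple of $n$. Off resonance, the amplitude is explicit and independent of the interaction. On resonance, $\beta=m+1$ for free fermions and for every repulsive chain, whereas in $d\ge3$ any nonzero repulsion changes the exponent to $m+2/d$. The new amplitude is given by the $p$-wave scattering solution. In particular, the R\'{e}nyi-2 mutual information of a dilute repulsive gas in three dimensions is negative. The proofs rest on pointwise bounds for all ground-state correlation functions and use no expansion in the coupling.
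\end{abstract}

\section{Introduction}

The $m$-partite information is the alternating sum of the entropies of all unions of $m$ regions. For $m=3$ it is non-positive in holographic states~\cite{HHM}, and its long-distance behavior has been studied in conformal field theories~\cite{ABC,ABV}. Small-interval expansions of the individual entropies are known for the free Fermi gas~\cite{MPST}.

Sokolovs~\cite{S1} found that for $m$ adjacent blocks of a free chain, $I_m^{(\alpha)}$ vanishes at small Fermi momentum with exponent $\min(\alpha,m)$ when $\alpha$ is not an integer. The argument keeps one eigenvalue of each correlation matrix and is supported by numerics. Integer indices are treated case by case, and some have the exceptional exponent $m+1$. For interacting fermions, Ref.~\cite{S2} gives DMRG evidence that the coefficient at $\alpha=1$, $m=3$ is unchanged. We know of no result on the other exponents beyond free fermions.

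Here we solve the problem for repulsive fermions on $\Z^d$ (Theorem~\ref{thm:main}). We prove that the free exponents and amplitudes survive any repulsion, apart from an exceptional set of pairs $(m,n)$, which we identify. This set contains infinitely many cases missed in~\cite{S1}, the first being $(6,2)$. At these points the leading term cancels, and what remains measures the failure of Wick's theorem. For $d\ge3$ this gives an exponent that does not occur for free fermions.

The difficulty is that a signal of order $\rho^m$ must be extracted from much larger entropies, so correlations of up to $m$ particles have to be controlled pointwise. The rigorous results that we know for the dilute spinless gas concern its energy~\cite{LS1,LS2}, which does not give such control. We obtain it from the equation of motion.

\section{Setup}
\label{sec:setup}

We consider spinless fermions on $\Z^d$ with
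\begin{equation}
H=\sum_{\langle xy\rangle}(c_x-c_y)^\dagger(c_x-c_y)+\frac12\sum_{x\ne y}V(x-y)\,n_xn_y-\mu\sum_x n_x .
\end{equation}
The potential $V\ge0$ has finite range and is invariant under reflections and permutations of the axes. We put $V(0)=0$. The $t$-$V$ model is an example. The dispersion is $\varepsilon(q)=2\sum_a(1-\cos q_a)$, and $\mu>0$ is small.

A \emph{ground state} is any infinite-volume limit of translation-invariant, number-conserving ground-state density matrices on tori. Apart from these symmetries we use two properties. First, the energy per site is at most that of the free Fermi sea $\{\varepsilon<\mu\}$. Second, the state is given by a vector $\Omega$ in a Hilbert space carrying a self-adjoint operator $\hat H\ge0$ with $\hat HA\Omega=[H,A]\Omega$ for all local $A$~\cite[Prop.~5.3.19]{BR}.

Let $\rho$ be the density, and define $k_F$ as the radius of a ball of volume $(2\pi)^d\rho$. Thus $k_F=\pi\rho$ for $d=1$ and $k_F^2=4\pi\rho$ for $d=2$. All limits are $\mu\downarrow0$, uniformly in the choice of ground state. Constants may depend on $d$, $V$, $\alpha$ and the regions.

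Fix disjoint, nonempty finite sets $X_1,\dots,X_m$, $m\ge2$, of sizes $w_i$, and put $w=\sum_iw_i$. Let $\varrho_X$ be the density matrix on the fermionic algebra of $X$, as in~\cite{S1} (the spin algebra differs~\cite{S3}). Put $S^{(\alpha)}_X=(1-\alpha)^{-1}\ln\Tr\varrho_X^\alpha$, with the von Neumann entropy at $\alpha=1$. Then
\[
I_m^{(\alpha)}=\IE[S^{(\alpha)}_X],\qquad \IE[F_X]=\sum_{\emptyset\ne J\subset\{1,\dots,m\}}(-1)^{|J|+1}F_{X_J},\qquad X_J=\bigcup_{i\in J}X_i .
\]
For any function $\zeta$ of $p\ge1$ sites, inclusion-exclusion gives the selection rule
\begin{equation}\label{eq:select}
\IE\Big[\sum_{\by\in X^p}\zeta(\by)\Big]=(-1)^{m+1}\sum_{\by\ \text{meeting every }X_i}\zeta(\by).
\end{equation}
With $\zeta=1$ this yields the moments $\sigma_p=\IE[|X|^p]$ of~\cite{S1}:
\begin{equation}\label{eq:sigma}
\sigma_1=\dots=\sigma_{m-1}=0,\qquad \sigma_m=(-1)^{m+1}m!\prod_iw_i,\qquad \sigma_{m+1}=\tfrac12(m+1)\,w\,\sigma_m .
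\end{equation}

For an integer $n\ge2$ let $z_n(\lambda)=(1-\lambda)^n+\lambda^n$. Factorizing it as $\prod_{\omega^n=-1}[1-(1+\omega)\lambda]$ gives
\begin{equation}\label{eq:Q}
\ln z_n(\lambda)=-n\sum_{p\ge1}\frac{Q_p}{p}\lambda^p,\qquad Q_p=\sum_{j\ge0}(-1)^j\binom{p}{jn}.
\end{equation}
Lacunary sums of this kind are classical~\cite{Lengyel}. We include a proof of the fact that we need.

\begin{lemma}\label{lem:Q}
For $p\ge0$, $Q_p$ has the sign of $\cos(\pi p/2n)$. In particular, $Q_p=0$ exactly when $p/n$ is an odd integer.
\end{lemma}

\begin{proof}
Write $p/2=x+jn$ with an integer $j\ge0$ and $|x|\le n/2$. Then $|x|\le p/2$. Let $N(y)=\binom{p}{p/2+y}$ count the walks from $0$ to $y$ with $p$ steps $\pm\frac12$. We have $(-1)^jQ_p=\sum_{i\in\Z}(-1)^iN(x+in)$. By the method of images, this counts the walks from $0$ to $x$ that avoid $\pm n/2$. There are none if $|x|=n/2$. Otherwise there is one that oscillates between $0$ and $\frac12$ and then goes straight to $x$. Finally, $\cos(\pi p/2n)=(-1)^j\cos(\pi x/n)$.
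\end{proof}

\section{Ground-state correlations}
\label{sec:corr}

For $\bx=(x_1,\dots,x_k)\in\Z^{dk}$ define
\[
\psi_k(\bx)=c_{x_k}\cdots c_{x_1}\Omega,\qquad \gamma_k(\bx;\bx')=\langle\psi_k(\bx'),\psi_k(\bx)\rangle .
\]
The vector-valued function $\psi_k$ is antisymmetric and has norm at most $1$. Commuting $H$ through the annihilators gives
\begin{equation}\label{eq:eom}
\Big(-\Delta+\sum_{i<j}V(x_i-x_j)+\hat H-k\mu\Big)\psi_k=-R_k,\qquad R_k(\bx)=\sum_{i,v}V(x_i-v)\,n_v\,\psi_k(\bx),
\end{equation}
where $\Delta$ is the lattice Laplacian on $\Z^{dk}$.

Write $P_s=e^{s\Delta}$ and $\langle s\rangle=1+s$. The kernel of $P_s$ is a product of heat kernels $G_s$ on $\Z^d$. Their lattice differences obey the standard bounds
\begin{equation}\label{eq:heat}
\|\nabla^jG_s\|_1\le C\langle s\rangle^{-j/2},\qquad \|\nabla^jG_s\|_\infty\le C\langle s\rangle^{-(d+j)/2}.
\end{equation}
Momentum integrals below carry the measure $d^dq/(2\pi)^d$.

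\subsection{One particle}

\begin{lemma}\label{lem:one}
Let $\nu(q)\in[0,1]$ be the momentum distribution and $\chi$ the indicator of $\{\varepsilon<\mu\}$. Then
\[
\int(\mu+\varepsilon)\,|\nu-\chi|=o(\mu^{1+d/2}).
\]
If $V=0$, the ground state is the free Fermi sea.
\end{lemma}

\begin{proof}
For fixed $r=x-y$,
\begin{equation}\label{eq:exch}
\rho^2-|\gamma_1(x;y)|^2=\frac12\iint|e^{iq\cdot r}-e^{iq'\cdot r}|^2\,\nu(q)\nu(q').
\end{equation}
In the free sea this equals $\langle n_xn_y\rangle$ and is $O(\mu^{d+1})$. Comparing energies and using $V\ge0$ therefore gives
\[
\int|\varepsilon-\mu|\,|\nu-\chi|=\int(\varepsilon-\mu)(\nu-\chi)\le C\mu^{d+1},
\]
with $C=0$ if $V=0$. The shell $|\varepsilon-\mu|<\theta\mu$ has measure $O(\theta\mu^{d/2})$, and outside it $\mu+\varepsilon\le3|\varepsilon-\mu|/\theta$. Take $\theta=\mu^{d/4}$.
\end{proof}

It follows that $\mu=k_F^2(1+o(1))$ and $\rho\asymp\mu^{d/2}$. For fixed $x,y$ we also obtain
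\begin{equation}\label{eq:one}
\|\psi_1(x)-\psi_1(y)\|^2=O(\rho\mu),\qquad \rho^2-|\gamma_1(x;y)|^2=\frac{\rho^2k_F^2}{d+2}\big(|x-y|^2+o(1)\big).
\end{equation}

\subsection{Pointwise bounds for \texorpdfstring{$k$}{k} particles}

The next proof combines a differential inequality for densities, in the spirit of~\cite{HO}, with the Poisson chaos identity~\cite{LP} and a lattice version of parabolic frequency monotonicity~\cite{Poon}.

\begin{lemma}\label{lem:k}
Let $1\le j\le k$ and $0<\mu\le1$. If $j$ of the points $y_1,\dots,y_k$ lie within distance $r$ of one another, then
\[
\|\psi_k(\by)\|^2\le C\mu^{dk/2+j-1}.
\]
The constant depends only on $d$, $k$ and $r$.
\end{lemma}

\begin{proof}
For a bounded vector-valued function $u$, let $\Gamma_l[u]=\sum\|\nabla_{e_1}\cdots\nabla_{e_l}u\|^2$, where each $e_i$ runs over the $2dk$ unit steps. Then
\begin{equation}\label{eq:leib}
\Delta\|u\|^2=2\,\mathrm{Re}\langle u,\Delta u\rangle+\Gamma_1[u].
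\end{equation}
Put $\psi=\psi_k$, $f=\|\psi\|^2$ and $F(s)=P_sf(\bx)$. Since $V$, $\hat H$ and $n_v$ are non-negative, Eq.~\eqref{eq:eom} gives $\Delta f\ge\Gamma_1[\psi]-2k\mu f$. Hence
\begin{equation}\label{eq:F}
F'(s)\ge P_s\Gamma_1[\psi](\bx)-2k\mu F(s).
\end{equation}

By \eqref{eq:leib}, the $t$-derivative of $P_t\Gamma_l[P_{s-t}u]$ is $P_t\Gamma_{l+1}[P_{s-t}u]$. Also $\Gamma_l[u]\le(8dk)^l\sup\|u\|^2$. Taylor's formula in $t$, applied to $u=\psi$ and to $u=\nabla_e\psi$, therefore gives
\begin{equation}\label{eq:chaos}
P_sf=\sum_{l\ge0}T_l,\qquad sP_s\Gamma_1[\psi]=\sum_{l\ge0}l\,T_l,\qquad T_l=\frac{s^l}{l!}\,\Gamma_l[P_s\psi].
\end{equation}

\emph{The case $j=1$.} Let $s_0=1/(4k\mu)$. The vector $P_{s_0}\psi(\bx)$ is obtained from $\Omega$ by $k$ smeared annihilators, each of operator norm $\|G_{s_0}\|_2$. So at $s=s_0$,
\[
T_0\le b:=\|G_{s_0}\|_2^{2k}\le C\mu^{dk/2}.
\]
Equation~\eqref{eq:chaos} gives $P_{s_0}f\le b+s_0P_{s_0}\Gamma_1[\psi]$ at every point. Apply $P_{s-s_0}$ and insert the result in \eqref{eq:F}:
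\[
F'(s)\ge\frac{F(s)-2b}{2s_0}\qquad(s\ge s_0).
\]
If $F(s_0)>2b$, then $F$ would grow exponentially, contradicting $F\le1$. Thus $F(s_0)\le2b$, and \eqref{eq:F} gives $f(\bx)\le e^{1/2}F(s_0)\le C\mu^{dk/2}$.

\emph{The case $j\ge2$.} Obtain $\bx$ from $\by$ by moving the $j$ nearby points onto one of them. After at most $j-2$ steps from $\bx$, two particles still coincide. Since $P_s\psi$ is antisymmetric, $T_l(\bx)=0$ for $l\le j-2$. Equations~\eqref{eq:F} and \eqref{eq:chaos} now give
\[
F'\ge\Big(\frac{j-1}{s}-2k\mu\Big)F .
\]
Integrating from $1$ to $1/\mu$ and using the case $j=1$ yields $F(1)\le e^{2k}\mu^{j-1}F(1/\mu)\le C\mu^{dk/2+j-1}$. Finally $f(\by)\le CF(1)$, because $|\by-\bx|$ is bounded and the heat kernel is strictly positive.
\end{proof}

On any fixed finite set of sites we thus have
\begin{equation}\label{eq:dilute}
\gamma_1=\rho\,(1+O(k_F)),\qquad \gamma_k=O(\rho^kk_F^{2k-2}).
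\end{equation}

\subsection{Two particles at short distance}

This subsection is needed only at the resonances in $d\ge2$. Define the zero-energy $p$-wave scattering solution $\varphi=(\varphi_1,\dots,\varphi_d)$ by
\begin{equation}\label{eq:phi}
\varphi_a=\lim_{t\to\infty}e^{-th}r_a=r_a-\int_0^\infty e^{-sh}(Vr_a)\,ds,\qquad h=-2\Delta+V\ \text{ on }\Z^d .
\end{equation}
The integral converges by \eqref{eq:kernel} below. On functions odd in $r_a$, the semigroup acts through the strictly positive Dirichlet kernel of the half-space $r_a>0$. Hence $0\le\varphi_a(r)\le r_a$ there, and the upper bound is strict if $V\not\equiv0$. Therefore
\begin{equation}\label{eq:strict}
|\varphi(r)|<|r|\qquad\text{for all } r\ne0,\text{ if } V\not\equiv0 .
\end{equation}
The factorization of pair correlations into a two-body solution and a many-body constant is familiar from the theory of the $p$-wave contact~\cite{YU,YTZ}. We prove it in the present setting and find the constant.

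\begin{lemma}\label{lem:pair}
For $d\ge2$ and fixed $x_1\ne x_2$,
\[
\langle n_{x_1}n_{x_2}\rangle=\frac{\rho^2k_F^2}{d+2}\big(|\varphi(x_1-x_2)|^2+o(1)\big).
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_2$, $R=R_2$ and $h=-\Delta+V(y_1-y_2)$ on $\Z^{2d}$. On functions of $y_1-y_2$ this is the operator in \eqref{eq:phi}. Fix $0<\delta<1$ and put $t=\delta/\mu$. We let $\mu\to0$ first and $\delta\to0$ last.

\emph{Step 1: the two-body kernel.} For antisymmetric $g$ we have $e^{-sh}g(\bx)=\sum_\by E_s(\by)g(\by)$, where
\[
2E_s(\by)=e^{-sh}(\bx,\by)-e^{-sh}(\tau\bx,\by)
\]
and $\tau$ exchanges the particles. Write $\tau=\tau_1\cdots\tau_d$, where $\tau_a$ exchanges only their $a$-th coordinates and commutes with $h$. Then $2E_s$ telescopes into $d$ differences $e^{-sh}(\bx',\by)-e^{-sh}(\tau_a\bx',\by)$. Up to sign, each is a half-space Dirichlet kernel. Since $V\ge0$, its modulus is bounded by that of the same difference at $V=0$. Thus \eqref{eq:heat} gives
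\begin{equation}\label{eq:kernel}
\sum_\by|E_s(\by)|\le C\langle s\rangle^{-1/2},\qquad {\sum_\by}'|E_s(\by)|\le C\langle s\rangle^{-(d+1)/2}.
\end{equation}
In the primed sum, one of $y_1$, $y_2$ or $y_1-y_2$ is held at an arbitrary fixed value. The same bounds hold with $P_s$ in place of $e^{-sh}$.

\emph{Step 2: the other particles.} The function $R$ is antisymmetric, and $e^{-sh}R(\bx)=\sum_vc_v^\dagger\eta_v$ with
\[
\eta_v=\sum_\by E_s(\by)\,[V(y_1-v)+V(y_2-v)]\,c_v\psi(\by).
\]
Let $b_v=\sum_\by|E_s(\by)|\,[V(y_1-v)+V(y_2-v)]$. By \eqref{eq:kernel}, $\sum_vb_v\le C\langle s\rangle^{-1/2}$ and $\sup_vb_v\le C\langle s\rangle^{-(d+1)/2}$. Lemma~\ref{lem:k} with $j=2$ and $k=3,4$ gives
\[
\|\eta_v\|\le Cb_v\rho^{3/2}\mu^{1/2},\qquad \|c_{v'}\eta_v\|\le Cb_v\rho^2\mu^{1/2}.
\]
The anticommutation relations give $\|\sum_vc_v^\dagger\eta_v\|^2=\sum_v\|\eta_v\|^2-\sum_{v,v'}\langle c_{v'}\eta_v,c_v\eta_{v'}\rangle$. Hence
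\begin{equation}\label{eq:R}
\|e^{-sh}R(\bx)\|\le C\langle s\rangle^{-1/2}\big(\langle s\rangle^{-d/4}+\rho^{1/2}\big)\rho^{3/2}\mu^{1/2},
\end{equation}
and likewise for $P_sR$. For $d\ge2$, the integral of \eqref{eq:R} over $[0,t]$ is $O(\rho^{3/2}\mu^{1/2}\ln t)$. The operator $\hat H\ge0$ commutes with $h$, so Duhamel's formula for \eqref{eq:eom} gives
\begin{equation}\label{eq:duh}
\psi(\bx)=e^{2\delta}e^{-t\hat H}\,e^{-th}\psi(\bx)+o(\rho k_F).
\end{equation}

\emph{Step 3: scattering.} A second Duhamel formula reads
\[
e^{-th}\psi(\bx)=P_t\psi(\bx)-\int_0^t\sum_\by E_s(\by)\,V(y_1-y_2)\,P_{t-s}\psi(\by)\,ds .
\]
Since $\|\psi\|\le C\rho$, we have $\|\nabla^jP_s\psi\|\le C\rho\langle s\rangle^{-j/2}$. Also, $P_s\psi$ vanishes on the diagonal. Therefore $\|P_{t-s}\psi(\by)\|\le C\rho\langle t-s\rangle^{-1/2}$ on the support of $V$. By \eqref{eq:kernel}, the range $s>t/2$ contributes $O(\rho t^{-d/2})=o(\rho t^{-1/2})$.

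Let $\xi_a=P_t\psi(e_a,0)$. For fixed $s$ and $\by$, Taylor expansion and antisymmetry give
\[
P_{t-s}\psi(\by)=(y_1-y_2)\cdot\xi+O(\rho/t).
\]
The measure $|E_s(\by)|V(y_1-y_2)\,ds$ has finite total mass because $d\ge2$. Dominated convergence on $s<t/2$, after division by $\rho t^{-1/2}$, yields
\begin{equation}\label{eq:scat}
e^{-th}\psi(\bx)=\varphi(x_1-x_2)\cdot\xi+o(\rho k_F).
\end{equation}

\emph{Step 4: normalization.} Put $c(g)=\sum_xg(x)c_x$, $g_0=G_t$ and $g_a=G_t(\cdot-e_a)-G_t$. Then $\xi_a=c(g_0)c(g_a)\Omega$. Let $L=\Delta+\mu$. Each of $g=g_0,\,g_a,\,Lg_0,\,Lg_a$ satisfies $|\hat g|\le C_\delta\kappa_ge^{-t\varepsilon/2}$, with $\kappa_g=1,\,\mu^{1/2},\,\mu,\,\mu^{3/2}$ respectively. So $\|c(g)\|^2=O(\kappa_g^2\rho)$. Regarding $\chi$ as a Fourier multiplier, Lemma~\ref{lem:one} gives
\[
\|c((1-\chi)g)\Omega\|^2+\|c(\chi g)^\dagger\Omega\|^2=\int|\hat g|^2\,|\nu-\chi|=o(\kappa_g^2\rho).
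\]
Normal-order a product of four such operators with respect to the free sea. Every term except the constant ends with one of these two almost annihilating operators, or begins with the adjoint of one. Hence
\begin{equation}\label{eq:wick}
\|c(g)c(g')\Omega\|^2=\frac12\iint\chi(q)\chi(q')\,|\hat g(q)\hat g'(q')-\hat g(q')\hat g'(q)|^2+o(\kappa_g^2\kappa_{g'}^2\rho^2).
\end{equation}
On the sea $e^{-t\varepsilon}=1+O(\delta)$, so for fixed $u\in\mathbb R^d$
\begin{equation}\label{eq:norm}
\|u\cdot\xi\|^2=\frac{\rho^2k_F^2}{d+2}\big(|u|^2+O(\delta)+o(1)\big).
\end{equation}

It remains to remove $e^{-t\hat H}$ from \eqref{eq:duh}. By \eqref{eq:eom},
\[
\hat H\xi_a=c(Lg_0)c(g_a)\Omega+c(g_0)c(Lg_a)\Omega-P_t(V\psi+R)(e_a,0).
\]
By \eqref{eq:wick}, the first two terms have norm at most $(C+o(1))\rho\mu^{3/2}$. Here $C$ is independent of $\delta$, since $|\mu-\varepsilon|\le\mu$ on the sea. By Lemma~\ref{lem:k}, \eqref{eq:kernel} and \eqref{eq:R}, the last term is
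\[
O(t^{-(d+1)/2}\rho\mu^{1/2})+O(\rho^2\mu)=o(\rho\mu^{3/2}).
\]
Thus $\|(1-e^{-t\hat H})\xi_a\|\le t\|\hat H\xi_a\|\le(C\delta+o(1))\rho k_F$. Combine this with \eqref{eq:duh}, \eqref{eq:scat} and \eqref{eq:norm}, and let $\delta\to0$.
\end{proof}

\section{Master asymptotic formula}
\label{sec:master}

The failure of Wick's theorem for two particles is measured by
\[
K(x,y;x',y')=\gamma_2(x,y;x',y')-\gamma_1(x;x')\gamma_1(y;y')+\gamma_1(x;y')\gamma_1(y;x').
\]
Let $\bar K$ be the average of $K(x,y;x,y)$ when a pair $i\ne j$ is chosen uniformly and then $x\in X_i$ and $y\in X_j$ are chosen uniformly. Let $\bar D$ be the same average of $|x-y|^2-|\varphi(x-y)|^2$. Equation~\eqref{eq:one} and Lemmas~\ref{lem:k} and~\ref{lem:pair} give
\begin{equation}\label{eq:Kbar}
\bar K=O(\rho^4)\quad(d=1),\qquad \bar K=-\frac{\rho^2k_F^2}{d+2}\,\big(\bar D+o(1)\big)\quad(d\ge2).
\end{equation}
Finally, define $A_\alpha=\IE[|X|^\alpha]/(1-\alpha)$, with limiting value $A_1=-\IE[|X|\ln|X|]$.

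\begin{proposition}\label{prop:master}
For $\alpha\ne1$,
\begin{equation}\label{eq:master}
I_m^{(\alpha)}=\big(A_\alpha+o(1)\big)\rho^\alpha+\Big(\frac{\alpha}{\alpha-1}\,\frac{\sigma_m}{m}+o(1)\Big)\rho^m .
\end{equation}
For $\alpha=1$,
\begin{equation}\label{eq:vN}
I_m^{(1)}=A_1\rho+O\big(\rho k_F^2|\ln\rho|+\rho^{\min(m,3)}\big).
\end{equation}
For an integer $n\ge2$,
\begin{equation}\label{eq:int}
I_m^{(n)}=\frac{n}{n-1}\,\frac{\sigma_m}{m}\,Q_m\,\rho^m+O(\rho^mk_F).
\end{equation}
If $m/n$ is an odd integer, then
\begin{equation}\label{eq:res}
\boxed{\,I_m^{(n)}=\frac{n\sigma_m}{2(n-1)}\Big[Q_{m+1}\,w\,\rho^{m+1}-Q_{m-2}\,\bar K\,\rho^{m-2}\Big]+O(\rho^{m+1}k_F)+O(\rho^mk_F^3).\,}
\end{equation}
For $V=0$, both $\bar K$ and the last error term are absent.
\end{proposition}

\begin{proof}
The matrix $\varrho_X$ is a direct sum of $k$-particle blocks. Expanding the vacuum projector $\prod_{y\in X}(1-n_y)$ gives their entries:
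\begin{equation}\label{eq:blocks}
\varrho_{X,k}(\bx;\bx')=\sum_{l\ge0}\frac{(-1)^l}{l!}\sum_{\by\in X^l}\gamma_{k+l}(\bx,\by;\bx',\by).
\end{equation}
Put $\lambda=\rho|X|$ and $Z_n=\Tr\varrho_X^n=\sum_k\Tr\varrho_{X,k}^n$.

\emph{Expansion by degree.} Assign degree $k$ to $\gamma_k$. In $\varrho_{X,0}$ and in $Z_n$, each monomial of degree $p$ carries exactly $p$ unrestricted summations over $X$, and its summand does not depend on $X$. This property is preserved by products, so it also holds for the series of $\ln\varrho_{X,0}$ and $\ln Z_n$. By \eqref{eq:dilute}, these series converge at small $\rho$, and their terms of degree at least $p$ add up to $O(\rho^p)$. By \eqref{eq:select}, $\IE$ removes every term of degree less than $m$ \emph{exactly}.

In a term of degree $p$, the rank-one substitution $\gamma_1\to\rho$, $\gamma_k\to0$ for $k\ge2$, costs $O(\rho^pk_F)$. It sends $\varrho_{X,0}$ to $1-\lambda$ and $Z_n$ to $z_n(\lambda)$. Taking $p=m$, and using \eqref{eq:Q} and $\rho=O(k_F)$, proves \eqref{eq:int}. It also gives
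\begin{equation}\label{eq:vac}
\IE[\ln\varrho_{X,0}]=-\frac{\sigma_m}{m}\rho^m+O(\rho^mk_F).
\end{equation}

\emph{General $\alpha$.} By \eqref{eq:blocks} and \eqref{eq:dilute}, $\varrho_{X,1}$ equals the matrix $\gamma_1|_X$ up to $O(\rho^2k_F^2)$, and the blocks with $k\ge2$ are $O(\rho^2k_F^2)$. The positive matrix $\gamma_1|_X$ has trace $\lambda$. By \eqref{eq:one}, its expectation in the normalized constant vector is $\lambda-O(\rho k_F^2)$. So $\varrho_X$ has the vacuum eigenvalue $\varrho_{X,0}=1-\lambda+O(\rho^2k_F^2)$, one eigenvalue $\lambda+O(\rho k_F^2)$, and a bounded number of eigenvalues $O(\rho k_F^2)$. For $\alpha\ne1$ it follows that
\[
\ln\Tr\varrho_X^\alpha=\alpha\ln\varrho_{X,0}+\lambda^\alpha+o(\rho^\alpha).
\]
With \eqref{eq:vac}, this proves \eqref{eq:master}. The same spectrum gives
\[
S_X^{(1)}=-\lambda\ln\lambda+\lambda-\tfrac12\lambda^2+O(\rho^3+\rho k_F^2|\ln\rho|),
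\]
and \eqref{eq:sigma} yields \eqref{eq:vN}.

\emph{Resonance.} Let $m/n$ be an odd integer. By the rank-one substitution and \eqref{eq:sigma}, the degrees above $m$ give the first term of \eqref{eq:res}, with error $O(\rho^{m+1}k_F)$.

For degree $m$, compare with the Gaussian state that has the same $\gamma_1$. There $\ln Z_n=\Tr\ln z_n(\gamma_1|_X)$. Its degree-$m$ part is proportional to $Q_m$ and vanishes identically. This settles the case $V=0$.

The Gaussian correlations $\det[\gamma_1(x_i;x_j')]$ also satisfy \eqref{eq:dilute}. Indeed, they are inner products of exterior products of the vectors $\psi_1(x_i)$, whose differences are bounded by \eqref{eq:one}. Monomials containing only $\gamma_1$ agree in the two states. Monomials with two factors $\gamma_2$, or with a factor $\gamma_k$ with $k\ge3$, are $O(\rho^mk_F^4)$ in both. In the remaining monomials, taking the difference replaces the single factor $\gamma_2$ by $K$. The other factors may then be replaced by $\rho$ at a cost $O(\rho^mk_F^3)$.

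We therefore need the degree-$m$ part of the first variation of $\ln Z_n$ in $\gamma_2$ at the rank-one point. Since $n\ge2$, only the blocks $k=0,1$ contribute. By \eqref{eq:blocks}, the variation is
\begin{equation}\label{eq:var}
\frac{n(1-\lambda)^{n-1}}{2z_n(\lambda)}\sum_{x,y\in X}K(x,y;x,y)-\frac{n\lambda^{n-1}}{z_n(\lambda)}\,\frac1{|X|}\sum_{x,x',y\in X}K(x,y;x',y).
\end{equation}
Its degree-$m$ part is obtained by keeping the power $\lambda^{m-2}$ in both prefactors. Expand $1/z_n$ as a geometric series in $\lambda^n/(1-\lambda)^n$ and use $[\lambda^p]\,\lambda^l(1-\lambda)^{-l-1}=\binom pl$. This gives
\[
[\lambda^{m-2}]\frac{(1-\lambda)^{n-1}}{z_n}=Q_{m-2},\qquad [\lambda^{m-2}]\frac{\lambda^{n-1}}{z_n}=\sum_{j=1}^{m/n-1}(-1)^{j-1}\binom{m-2}{jn-1}.
\]
The last sum changes sign under $j\to m/n-j$, so it is zero. Finally, \eqref{eq:select} gives
\[
\IE\Big[|X|^{m-2}\sum_{x,y\in X}K(x,y;x,y)\Big]=\sigma_m\bar K .
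\]
Dividing by $1-n$ yields the second term of \eqref{eq:res}.
\end{proof}

\section{R\'{e}nyi exponent landscape}
\label{sec:landscape}

\begin{theorem}[Interacting exponent landscape]\label{thm:main}
Let $d\ge1$, $m\ge2$ and $\alpha>0$, and let $V\ge0$ and $X_1,\dots,X_m$ be as in Section~\ref{sec:setup}. In every ground state the following hold as $\mu\downarrow0$.
\begin{enumerate}
\item[(a)] If $\alpha=1$, or if $\alpha<m$ is not an integer, then $I_m^{(\alpha)}=(A_\alpha+o(1))\rho^\alpha$, where
\begin{equation}\label{eq:A}
A_\alpha=\alpha\prod_{j=2}^{m-1}(j-\alpha)\int_0^{w_1}\!\!\cdots\int_0^{w_m}(s_1+\dots+s_m)^{\alpha-m}\,d^ms\ne0 .
\end{equation}
\item[(b)] If $\alpha>m$, or if $\alpha=n\ge2$ is an integer and $m/n$ is not an odd integer, then
\[
I_m^{(\alpha)}=\Big(\frac{\alpha}{\alpha-1}\,\frac{\sigma_m}{m}\,Q+o(1)\Big)\rho^m .
\]
Here $Q=1$ for $\alpha>m$, and $Q=Q_m\ne0$ for integer $\alpha$.
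\item[(c)] If $\alpha=n\ge2$ is an integer and $m/n$ is an odd integer, then
\[
I_m^{(n)}=\frac{n\sigma_m}{2(n-1)}\times
\begin{cases}
\big(Q_{m+1}w+o(1)\big)\rho^{m+1}, & d=1\text{ or }V=0,\\[3pt]
\big(Q_{m+1}w+\pi Q_{m-2}\bar D+o(1)\big)\rho^{m+1}, & d=2,\\[3pt]
\big(\frac{1}{d+2}Q_{m-2}\bar D+o(1)\big)\rho^mk_F^2, & d\ge3,\ V\not\equiv0.
\end{cases}
\]
Here $Q_{m+1}Q_{m-2}<0$, and $\bar D>0$ if $V\not\equiv0$. The exponent is therefore $m+1$ in the first case and $m+2/d$ in the third. In the second case it is $m+1$ unless the two constants cancel.
\end{enumerate}
\end{theorem}

\begin{proof}
The quantity $(-1)^{m+1}\IE[|X|^\alpha]$ is the mixed difference of $s^\alpha$ at $0$ with steps $w_1,\dots,w_m$. It equals the integral of the $m$-th derivative over the box in \eqref{eq:A}, which converges for $\alpha>0$. This proves \eqref{eq:A} for $\alpha\ne1$, and by continuity for $\alpha=1$. Part (a) now follows from \eqref{eq:master} and \eqref{eq:vN}.

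Part (b) follows from \eqref{eq:master}, \eqref{eq:int} and Lemma~\ref{lem:Q}.

For (c), insert \eqref{eq:Kbar} in \eqref{eq:res}. The term containing $\bar K$ is at most of order $\rho^{m+2/d}$. It is negligible for $d=1$, of the same order as the first term for $d=2$, and dominant for $d\ge3$. In each case the errors in \eqref{eq:res} are of smaller order. Since $\cos(\pi m/2n)=0$, Lemma~\ref{lem:Q} shows that $Q_{m+1}$ and $Q_{m-2}$ are nonzero and of opposite sign. Positivity of $\bar D$ is \eqref{eq:strict}.
\end{proof}

The table lists the integer-index exponents $\beta_m(n)$ of a chain, for any $V\ge0$.

\begin{center}
\begin{tabular}{c|ccccc}
\toprule
$m$ & $n=2$ & $3$ & $4$ & $5$ & $6$\\
\midrule
2 & $3^\dag$ & 2 & 2 & 2 & 2\\
3 & 3 & $4^\dag$ & 3 & 3 & 3\\
4 & 4 & 4 & $5^\dag$ & 4 & 4\\
5 & 5 & 5 & 5 & $6^\dag$ & 5\\
6 & $7^\dag$ & 6 & 6 & 6 & $7^\dag$\\
9 & 9 & $10^\dag$ & 9 & 9 & 9\\
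\bottomrule
\end{tabular}
\end{center}

\noindent The resonances carry a dagger. For $d\ge3$ and $V\not\equiv0$ these entries become $m+2/d$. Setting $d=1$ and $V=0$ and taking adjacent blocks recovers Theorem~1 of~\cite{S1}.

\section{Consequences}
\label{sec:consequences}

\subsection{Replica obstruction}

Theorem~\ref{thm:main} gives $I_m^{(n)}/I_m^{(1)}=O(\rho^{m-1})$ for every integer $n\ge2$. The obstruction observed in~\cite{S1} therefore persists with interactions and in all dimensions.

The amplitudes give a stronger statement: no rule can recover the von Neumann coefficient from the leading terms of the integer-index informations. On a chain, these terms depend on the regions only through $\prod_iw_i$ and $\sum_iw_i$. The sizes $(1,6,6)$ and $(2,2,9)$ share the product $36$ and the sum $13$. So the two geometries have the same leading term of $I_3^{(n)}$ for \emph{every} $n\ge2$. Their values of $A_1$ are
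\[
14\ln7+12\ln2-13\ln13\qquad\text{and}\qquad 22\ln11+4\ln2-18\ln3-13\ln13,
\]
which differ by unique factorization.

\subsection{Signs and enhancement below \texorpdfstring{$\alpha=2$}{alpha=2}}

By \eqref{eq:A}, $A_\alpha>0$ for $0<\alpha<2$ and every $m$. In particular, any three fixed regions violate monogamy of mutual information at low enough density, however strong the repulsion. For non-integer $2<\alpha<m$, the sign of $I_m^{(\alpha)}$ is $(-1)^{\lfloor\alpha\rfloor-1}$. The enhancement at $\alpha=1/2$ noted in~\cite{S1} is also independent of the interaction: $I_m^{(1/2)}/I_m^{(1)}\sim(A_{1/2}/A_1)\,\rho^{-1/2}$.

\subsection{R\'{e}nyi-2 information detects interactions}

For $n=2$ the resonances are $m=2,6,10,\dots$. The rule $\beta_m(2)=m$, stated in~\cite{S1} for all $m\ge3$, thus fails even for free fermions. For six blocks of width $\ell$ on a chain, $Q_6=0$ and $Q_7=8$, so $I_6^{(2)}\sim-34560\,(k_F\ell/\pi)^7$.

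The case $m=2$ is the R\'{e}nyi-2 mutual information. For free fermions it is $4w_1w_2(w_1+w_2)\rho^3$ to leading order. For $d\ge3$ and any nonzero repulsion it is instead
\begin{equation}
I_2^{(2)}=-\frac{2\rho^2k_F^2}{d+2}\Big[\sum_{x\in X_1}\sum_{y\in X_2}\big(|x-y|^2-|\varphi(x-y)|^2\big)+o(1)\Big].
\end{equation}
This is negative at low density and scales as $\rho^{8/3}$ in three dimensions. The R\'{e}nyi-2 entropy of fermionic Gaussian states is subadditive~\cite{CLE}, so the sign alone certifies that the state is not Gaussian. For two single sites, the amplitude measures $|\varphi|$ directly.

\section{Product formula for the von Neumann coefficient}
\label{sec:product}

Write $w_J=|X_J|$. The coefficient in \eqref{eq:vN} is
\begin{equation}
A_1=\ln\prod_{J\ne\emptyset}w_J^{(-1)^{|J|}w_J}=(m-2)!\int_0^{w_1}\!\!\cdots\int_0^{w_m}\frac{d^ms}{(s_1+\dots+s_m)^{m-1}} .
\end{equation}
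For $m=3$ and $\rho=k_F/\pi$, the product is the free-fermion formula of~\cite{S1}. We have shown that it holds for every repulsive $V$, in every dimension and for regions of any shape. For three blocks of fixed width $\ell$ on a chain, with $z=k_F\ell$,
\[
I_3^{(1)}=\frac{3\ln(4/3)}{\pi}\,z+O(z^3|\ln z|).
\]
For repulsive couplings and fixed widths, this proves the interaction independence suggested by the DMRG data of~\cite{S2}.

\section{Discussion}

The landscape does not depend on the state being Gaussian. It follows from two facts. The $k$-particle correlations are at most of order $\rho^k$, so the selection rule removes all analytic terms below $\rho^m$. The Pauli principle then costs a further factor $k_F^2$ for each additional particle in the window, which makes the leading amplitudes universal. At a resonance the universal term is absent, and the relative corrections $\rho$ and $k_F^2$ compete. They are of the same order in two dimensions, which is why the answer changes there.

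The theorem has limits. The regions are fixed as $\rho\to0$, and we have not shown that the errors are uniform in their size. Attractive interactions and spin are not covered. In $d=2$, if $Q_{m+1}w+\pi Q_{m-2}\bar D$ vanishes at a resonance, we obtain only $I_m^{(n)}=o(\rho^{m+1})$.

\section{Conclusions}

For spinless lattice fermions with finite-range repulsion of any strength, we have proved the following.

(i) The exponent is $\min(\alpha,m)$ for non-integer $\alpha$ and for $\alpha=1$, and it is $m$ for non-resonant integers $n\ge2$. The amplitudes are explicit and do not depend on the interaction.

(ii) The resonances are exactly the pairs $(m,n)$ for which $m/n$ is an odd integer. There the exponent is $m+1$ on a chain, and $m+2/d$ for interacting fermions in $d\ge3$.

(iii) Ground-state correlations satisfy $\gamma_k=O(\rho^kk_F^{2k-2})$ on fixed sets of sites. For $d\ge2$, the leading pair correlation is given by the $p$-wave scattering solution.

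(iv) The leading integer-index terms do not determine the von Neumann coefficient.

\end{document}
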